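# A Short Proof That Non-Systematic IRA Codes Achieve the Erasure Channel Capacity With Bounded Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Pfister, Sason and Urbanke constructed bit-regular and check-regular ensembles of irregular repeat-accumulate codes which achieve the capacity of the binary erasure channel with bounded complexity per information bit. The hard step is to show that an algebraic function, which serves as the degree distribution of the check-regular ensemble, has non-negative coefficients. Their proof is computer-assisted and covers erasure probabilities $p\le 0.95$. We replace it by a one-page argument which can be checked by hand and covers every $p<1$. We also shorten the bit-regular case and prove it for the conjectured range of parameters.

## 1 Introduction

A sequence of low-density parity-check codes which approaches the capacity of the binary erasure channel (BEC) needs an unbounded number of edges per information bit. In [1], Pfister, Sason and Urbanke showed that puncturing removes this obstacle. Their main construction is a check-regular ensemble of non-systematic irregular repeat-accumulate (IRA) codes. For erasure probability $p\le0.95$, its complexity tends to $\frac{5}{1-p}$ as the gap to capacity vanishes. A companion bit-regular construction works for $p\le\frac1{13}$. Wider ranges were conjectured for both.

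The difficulty lies in the signs of the coefficients of the check-regular degree distribution (d.d.) $\lambda$. The proof in [1, Appendices B and C] continues $\lambda$ to a plane with three cuts, derives a polynomial recursion, and estimates the contributions of the cuts with the aid of a graphically verified inequality. It ends with an exact machine computation of the 7957th polynomial of the recursion. The required index grows without bound as $p\to1$.

The closest later work is by Pfister and Sason [2, Appendix C.3.1], who gave a shorter verification based on Pólya's criterion. That route requires a convexity property of $\lambda$ on the unit circle, which is an inequality in both the angle and $p$. They report that the approach appears to work for all $p\in[0,1)$; we know of no analytic proof of the convexity hypothesis. Other constructions with bounded complexity [2, 3] use different ensembles.

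In this paper, $\lambda$ is considered only on the real interval $[0,1]$. A single residue shows that $\lambda'$ is a positive mixture of the functions
$$\frac1{\sqrt{1-x}+\gamma(1-x)^2},\qquad \gamma\ge0 .$$
For $\gamma>0$ these are all rescalings of $1/(\sqrt t+t^2)$. Thus both $p$ and the index of the coefficient drop out of the problem. What remains is one inequality in one variable, which follows from $e^\xi\ge1+\xi$.

The ensembles, their truncations and the rate calculation are due to [1], and we reprove everything that we need about them. The only coding-theoretic result assumed is density evolution. The lower bounds for randomly punctured codes in [1, Theorems 3 and 4] are separate results and are not treated here.

Section 2 recalls IRA codes, and Section 3 states the theorems. Section 4 reduces them to the non-negativity of the d.d. Section 5 proves the non-negativity; the main new argument is in Section 5.2, which can be read on its own. Section 6 concludes, and an appendix extends the bit-regular case.

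## 2 IRA Codes

A non-systematic IRA encoder repeats each information bit, permutes the copies uniformly at random, and distributes them among $N$ parity-check nodes. It transmits only the $N$ running sums of the resulting parities. In the Tanner graph, each check is therefore joined to two code bits in addition to its information bits. These two edges are not counted in its degree.

Let $\lambda_n$ and $\rho_n$ be the fractions of permuted edges which meet information bits and checks of degree $n$, respectively. Put
$$\lambda(x)=\sum_n\lambda_nx^{n-1},\qquad \rho(x)=\sum_n\rho_nx^{n-1},\qquad R(x)=\frac{\int_0^x\rho}{\int_0^1\rho}. \tag{1}$$
Counting edges gives the design rate
$$R^{\rm IRA}=\frac{\int_0^1\lambda}{\int_0^1\rho}. \tag{2}$$
A *pilot bit* is an information bit which is fixed to zero and known to the decoder.

We use density evolution (DE) in its standard form [4, 5]. Suppose that the degrees are bounded once the pilot bits are deleted. After any fixed number of iterations of message-passing iterative (MPI) decoding, the erasure probabilities of the four message types converge, as $N\to\infty$, to the corresponding iterates of
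$$x_1\leftarrow1-(1-x_2)R(1-x_0),\quad x_2\leftarrow px_1,\quad x_3\leftarrow1-(1-x_2)^2\rho(1-x_0),\quad x_0\leftarrow\lambda(x_3),$$
started with all $x_i=1$. The terms of $\lambda$ which belong to pilot bits are omitted, since these bits never send erasures. Any other information bit of degree $n$ remains erased with probability $x_3^n$.

The updates are monotone, so the iterates decrease to a fixed point. Eliminating $x_1$ and $x_2$ there gives $x_3=1-\tilde\rho(1-x_0)$, where, in the notation of [2],
$$\tilde\rho(u)\triangleq\frac{(1-p)^2\rho(u)}{(1-pR(u))^2}. \tag{3}$$
Since $\tilde\rho(1)=1$, the bit erasure probability vanishes provided that
$$\lambda\bigl(1-\tilde\rho(1-x)\bigr)<x,\qquad x\in(0,1]. \tag{4}$$

## 3 Main Results

**Definition 1.** An ensemble *achieves a fraction $1-\varepsilon$ of capacity* if its rate is at least $(1-\varepsilon)(1-p)$ and its bit erasure probability under MPI decoding tends to zero with the block length.

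**Definition 2.** The *complexities* $\chi_E$ and $\chi_D$ of encoding and decoding are measured by the number of edges of the Tanner graph per information bit. On the BEC, each of these tasks needs to use an edge only once.

**Theorem 1 (Bit-Regular Ensembles).** Let $q\ge3$ be an integer and let $0\le p\le p_q$, where
$$p_q=\frac{2q^2-7q+6}{8q^2-13q+6}\quad(3\le q\le8),\qquad p_q=\frac{6q^2-17q+12}{26q^2-37q+12}\quad(q\ge9).$$
In particular, $p_3=\frac1{13}$. Let $\lambda(x)=x^{q-1}$ and
$$\rho(x)=\frac{1-(1-x)^{\frac1{q-1}}}{\bigl(1-p+pQ(x)\bigr)^2},\qquad Q(x)\triangleq qx-(q-1)\Bigl[1-(1-x)^{\frac q{q-1}}\Bigr]. \tag{5}$$
Then $\rho$ has non-negative coefficients which sum to one. Given $\varepsilon\in(0,1)$, let $M$ be the least positive integer with $\tau\triangleq\sum_{n>M}\rho_n<\frac{\varepsilon}{q(1-p)}$, and put
$$\rho_\varepsilon(x)=\tau+\sum_{n=2}^M\rho_nx^{n-1}.$$
The ensemble $(\lambda,\rho_\varepsilon)$ achieves a fraction $1-\varepsilon$ of capacity, and
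$$\chi_E=\chi_D<q+\frac{2}{(1-p)(1-\varepsilon)}.$$
As $\varepsilon\to0$, the complexity tends to $q+\frac2{1-p}$.

**Theorem 2 (Check-Regular Ensemble).** Let $0\le p<1$ and $\rho(x)=x^2$. For $x\in[0,1]$, let $\lambda(x)=1-u$, where $u$ is the unique solution in $[0,1]$ of
$$\frac{(1-p)u}{1-pu^3}=\sqrt{1-x}. \tag{6}$$
Then $\lambda(x)=\sum_{n\ge2}\lambda_nx^{n-1}$ has positive coefficients which sum to one. Given $\varepsilon\in(0,1)$, let $M$ be the least positive integer with $\sum_{n>M}\frac{\lambda_n}{n}<\frac{(1-p)\varepsilon}3$, and make all information bits of degree above $M$ pilot bits. The resulting ensemble achieves a fraction $1-\varepsilon$ of capacity, and
$$\chi_E=\chi_D<\frac5{(1-p)(1-\varepsilon)}.$$
As $\varepsilon\to0$, the complexity tends to $\frac5{1-p}$.

The cases $q=3$ and $p\le0.95$ are Theorems 1 and 2 of [1], respectively. The remaining cases are Conjectures 1 and 2 of that paper.

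**Remark 1 (Closed Form).** In [1, Eq. (15)], $\lambda$ is specified by a solution formula for the cubic (6). Indeed, let $p>0$ and $s=\sqrt{1-x}>0$. The substitution $u=2\sqrt{\frac{1-p}{3ps}}\,\sinh\eta$ turns (6) into $\sinh3\eta=\sqrt{\frac{27ps^3}{4(1-p)^3}}$, and writing $i\sinh\eta=\sin i\eta$ gives the formula of [1]. We shall not need it.

## 4 Proof of the Main Theorems

In each case we check that the untruncated pair satisfies
$$\lambda\bigl(1-\tilde\rho(1-x)\bigr)=x,\qquad x\in[0,1], \tag{7}$$
and that truncation yields (4) at a small cost in rate. The rate before truncation is given by the usual area argument.

**Lemma 1.** A d.d. pair with $\lambda(0)=0$ which satisfies (7) has design rate $1-p$.

*Proof.* The function $\lambda$ is an increasing bijection of $[0,1]$, and its inverse is $1-\tilde\rho(1-x)$. Hence, by (1) and (3),
$$\int_0^1\lambda=1-\int_0^1\lambda^{-1}=\int_0^1\tilde\rho=\int_0^1\rho\cdot\int_0^1\frac{(1-p)^2\,dR}{(1-pR)^2}=(1-p)\int_0^1\rho .\qquad\square$$

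### 4.1 Proof of Theorem 1

#### 4.1.1 The D.D. Pair

We have $Q(0)=0$, $Q(1)=1$ and $Q'(x)=q\bigl[1-(1-x)^{1/(q-1)}\bigr]$. So $Q/(1-p+pQ)$ runs from $0$ to $1$ and has derivative $q(1-p)\rho$. This shows that
$$R=\frac{Q}{1-p+pQ},\qquad \int_0^1\rho=\frac1{q(1-p)}. \tag{8}$$
Substitution in (3) gives $\tilde\rho(u)=1-(1-u)^{1/(q-1)}$, and (7) follows. Section 5.1 shows that $\rho$ is a d.d. with infinitely many non-zero coefficients. Note that $\rho_1=\rho(0)=0$.

#### 4.1.2 Truncation

For $x\in[0,1)$,
$$0<\rho_\varepsilon(x)-\rho(x)=\sum_{n>M}\rho_n(1-x^{n-1})\le\tau. \tag{9}$$
Let $R_\varepsilon$ correspond to $\rho_\varepsilon$ as in (1). Since $\int_0^1\rho_\varepsilon>\int_0^1\rho$, the coefficients of $x^n$ satisfy $R_{\varepsilon,n}\le R_n$ for $n\ge2$. Both coefficient sequences sum to one, so
$$R_\varepsilon(x)-R(x)=\sum_{n\ge2}(R_n-R_{\varepsilon,n})(x-x^n)\ge0 .$$
Truncation therefore strictly increases $\tilde\rho$ on $[0,1)$, which turns (7) into (4).

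By (2), (8) and (9), the rate satisfies $1-p>R^{\rm IRA}>\frac{1-p}{1+\varepsilon}>(1-p)(1-\varepsilon)$. The graph has $q+2/R^{\rm IRA}$ edges per information bit, which gives the claims on complexity. $\square$

### 4.2 Proof of Theorem 2

#### 4.2.1 The D.D. Pair

The left side of (6) increases from $0$ to $1$ on $[0,1]$. Thus $\lambda$ is well defined and continuous, with $\lambda(0)=0$ and $\lambda(1)=1$. Since $R(u)=u^3$, squaring (6) gives $\tilde\rho(u)=1-x$. Hence $\lambda(1-\tilde\rho(u))=1-u$, which is (7). Section 5.2 shows that $\lambda$ is a d.d. with $\lambda_n>0$ for all $n\ge2$. Lemma 1 then gives $\sum_n\lambda_n/n=(1-p)/3$.

#### 4.2.2 Truncation

The pilot bits replace $\lambda$ in the DE recursion by $\lambda_\varepsilon(x)=\sum_{n=2}^M\lambda_nx^{n-1}$. This is strictly smaller than $\lambda$ on $(0,1]$, so (7) becomes (4). The fraction of information bits used as pilots is
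$$\delta=\frac3{1-p}\sum_{n>M}\frac{\lambda_n}n<\varepsilon ,$$
and the rate is $(1-p)(1-\delta)$. Every check has five edges, so the complexity is $\frac5{(1-p)(1-\delta)}$. $\square$

## 5 Non-Negativity of the D.D.

### 5.1 The Bit-Regular Ensemble

By the binomial series, $Q(x)=\sum_{k\ge2}Q_kx^k$ with all $Q_k>0$. Let $c=\frac p{1-p}$, which is less than one. Following [1, Appendix A], write (8) as
$$(1-p)R=(Q-cQ^2)\sum_{j\ge0}(cQ)^{2j}. \tag{10}$$
The series $Q^2$ starts at $x^4$. For $k\ge4$, let $r_k$ be its coefficient of $x^k$ divided by $Q_k$. We claim that
$$cr_k\le1\quad(k\ge4),\qquad\text{with strict inequality for }k\ge6. \tag{11}$$
Given (11), Eq. (10) shows that $R$, and hence $\rho$, has non-negative coefficients, infinitely many of them positive. Letting $x\uparrow1$ gives $\sum_n\rho_n=\rho(1)=1$.

For $q=3$, squaring $Q+2-3x=2(1-x)^{3/2}$ gives $Q^2=(6x-4)Q+3x^2-4x^3$. Hence
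$$r_k=6\,\frac{Q_{k-1}}{Q_k}-4=\frac{12k}{2k-5}-4 .$$
This decreases strictly from $r_4=12$, and $c\le\frac1{12}$, so (11) holds. The extension to $q\ge4$ is in the Appendix.

### 5.2 The Check-Regular Ensemble

We first state two lemmas, neither of which involves $p$. For real $b$, define
$$a(b)=\frac{1+\sqrt{1+3b^2}}3\ge\frac23,\qquad h(b)=2a(b)\bigl(2a(b)-1\bigr)^2>0 .$$

**Lemma 2.** Let $P(z)=z^3-z^2$. For $z\ge1$,
$$\frac1{P'(z)}=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{db}{P(z)+h(b)} .$$

*Proof.* Let $\Gamma$ be the hyperbola branch $w=a(b)+ib$, oriented upwards. On it $b^2=3a^2-2a$, so
$$P(w)=a^3-a^2-(3a-1)b^2+ib\,(3a^2-2a-b^2)=-h(b).$$
Next,
$$P(w)-P(z)=(w-z)\bigl(w^2+(z-1)w+z(z-1)\bigr).$$
The quadratic factor has non-negative coefficients, so its roots satisfy $\operatorname{Re}w\le0$. Thus the only pole of $1/(P(z)-P(w))$ to the right of $\Gamma$ is $w=z$, with residue $-1/P'(z)$. This function is $O(|w|^{-3})$, so we may close $\Gamma$ clockwise on the right to get
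$$\int_\Gamma\frac{dw}{P(z)-P(w)}=\frac{2\pi i}{P'(z)} .$$
Taking imaginary parts proves the lemma. $\square$

**Lemma 3.** For every $\gamma\ge0$, the function $1/\bigl(\sqrt{1-x}+\gamma(1-x)^2\bigr)$ is, on $[0,1)$, the sum of a power series with positive coefficients.

*Proof.* For $\gamma=0$ this is the binomial series. For $\gamma>0$, it suffices to find a function $F\ge0$ with
$$\frac1{\sqrt t+t^2}=\int_0^\infty e^{-ty}F(y)\,dy,\qquad t>0. \tag{12}$$
Indeed, put $t=T(1-x)$ with $T=\gamma^{2/3}$. The left side becomes $T^{-1/2}$ times the given function, and on the right we expand $e^{Txy}$ in powers of $x$.

Let $d\mu(v)=\frac3\pi\frac{dv}{1+v^6}$ on $(0,\infty)$. The standard integral $\int_0^\infty\frac{v^k\,dv}{1+v^6}=\frac{\pi}{6\sin((k+1)\pi/6)}$ shows that $1$, $v^2$ and $v^4$ have $\mu$-integrals $1$, $\frac12$ and $1$. Integrating the identity
$$\frac{1-t^3}{t+v^2}=\frac{1+v^6}{t+v^2}-(t^2-tv^2+v^4)$$
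therefore gives
$$(1-t^3)\int\frac{d\mu(v)}{t+v^2}=\frac3{2\sqrt t}-t^2+\frac t2-1=\frac32\Bigl(\frac1{\sqrt t}-t\Bigr)-(1-t)^2 .$$
Dividing by $1-t^3$, and using continuity at $t=1$, we obtain
$$\frac32\cdot\frac1{\sqrt t+t^2}=\int\frac{d\mu(v)}{t+v^2}+\frac{1-t}{1+t+t^2}.$$
Both terms on the right are elementary Laplace transforms, and (12) holds with
$$F(y)=\frac23e^{-y/2}\Bigl[G(y)+2\cos\Bigl(\frac{\sqrt3}2y-\frac{2\pi}3\Bigr)\Bigr],\qquad G(y)\triangleq\int e^{(\frac12-v^2)y}\,d\mu(v).$$

It remains to show that the bracket is non-negative. If $0\le y\le4$, the argument of the cosine lies in $[-\frac{2\pi}3,\frac{2\pi}3]$. So the cosine is at least $-\frac12$, while
$$G(y)\ge\int\bigl[1+(\tfrac12-v^2)y\bigr]\,d\mu(v)=1 .$$
If $y\ge4$, keep only $v\le\frac12$, where $e^{(\frac12-v^2)y}\ge e^{2-4v^2}\ge e^2(1-4v^2)$. Then
$$G(y)\ge\frac3\pi\cdot\frac{64}{65}\,e^2\int_0^{1/2}(1-4v^2)\,dv=\frac{64\,e^2}{65\,\pi}>2 .\qquad\square$$

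**Positivity of the coefficients $\lambda_n$.** Fix $p\in[0,1)$. For $x\in[0,1)$, put
$$s=\sqrt{1-x},\qquad u=1-\lambda(x),\qquad z=\frac1{1-pu^3}\ge1 .$$
Then $pu^3z=z-1$, and (6) reads $s=(1-p)uz$. Consequently
$$P(z)=pu^3z^3=\frac{ps^3}{(1-p)^3},\qquad \frac{ds}{du}=(1-p)(z+3pu^3z^2)=(1-p)P'(z).$$
Since $\lambda'(x)=\frac1{2s}\frac{du}{ds}$, Lemma 2 gives
$$\boxed{\ \lambda'(x)=\frac1{4\pi(1-p)}\int_{-\infty}^{\infty}\frac{db}{h(b)\sqrt{1-x}+\frac{p}{(1-p)^3}(1-x)^2}\ } \tag{13}$$
By Lemma 3, the integrand is a power series in $x$ with positive coefficients for every $b$. Tonelli's theorem allows termwise integration, and the resulting coefficients are finite because $\lambda'(\frac12)<\infty$. As $\lambda(0)=0$, it follows that $\lambda(x)=\sum_{n\ge2}\lambda_nx^{n-1}$ on $[0,1)$ with every $\lambda_n>0$. Letting $x\uparrow1$ gives $\sum_n\lambda_n=1$. This completes the proof of Theorem 2. $\square$

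*Discussion:* Both lemmas have precedents outside coding theory. Lemma 2 is a form of the fact that $\binom{3n+1}{n}$ is a moment sequence; see Młotkowski and Penson [6] and Liu and Pego [7].

The function $F$ in (12) equals $yE_{3/2,2}(-y^{3/2})$, where $E$ is the Mittag-Leffler function. Splitting such a function into a real integral and a damped cosine is standard [8]. Its positivity belongs to the much-studied question of the real zeros of these functions, and we do not claim it as new. Berg, Mateu and Porcu [9] use the same splitting to study the complete monotonicity of $1/(t^\alpha(1+t^\beta))$. Their explicit condition $\alpha\ge\beta/2$ misses our case $(\alpha,\beta)=(\frac12,\frac32)$, and their finer criterion involves a numerically evaluated maximum.

Our contribution is the representation (13), which joins these two facts, together with the short direct proofs above.

## 6 Conclusions

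The check-regular ensemble of [1] achieves the capacity of the BEC with limiting complexity $\frac5{1-p}$ for every $p<1$. By (13), the validity of its d.d., for all degrees and all erasure probabilities, follows from the single inequality $F\ge0$. No recursion for the coefficients, asymptotic estimate, plot or machine computation is required. The bit-regular ensembles are likewise valid throughout the range conjectured in [1].

## Appendix: Proof of (11) for $q\ge4$

This appendix is needed only for Conjecture 1 of [1]. Let $\beta=\frac q{q-1}\in(1,\frac32)$, and let $B_k(\alpha)$ be the coefficient of $x^k$ in $(1-x)^\alpha$, so that $B_{k+1}(\alpha)=\frac{k-\alpha}{k+1}B_k(\alpha)$. Squaring $Q=(q-1)\bigl[(1-x)^\beta-1+\beta x\bigr]$ gives, for $k\ge4$,
$$r_k=(q-1)\Bigl[\frac{2\beta k}{k-1-\beta}-2-d_k\Bigr],\qquad d_k\triangleq-\frac{B_k(2\beta)}{B_k(\beta)} .$$
Here $d_k>0$ because $2<2\beta<3$, and $d_{k+1}=\frac{k-2\beta}{k-\beta}d_k$. With $g_k=(k-1-\beta)d_k$, we find
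$$r_k-r_{k+1}=\frac{q\,\bigl[2(1+\beta)-g_k\bigr]}{(k-1-\beta)(k-\beta)} .$$
The sequence $g_k$ decreases, since $g_{k+1}=(k-2\beta)d_k<g_k$. Moreover,
$$2(1+\beta)-g_5=2(1+\beta)-\frac{8(2\beta-1)(3-2\beta)}{3-\beta}=\frac{30(\beta-1)^2}{3-\beta}>0 .$$
Hence $r_5>r_6>\cdots$, and (11) holds whenever $p\le1/(1+\max\{r_4,r_5\})$. Finally,
$$r_4=\frac{Q_2^2}{Q_4}=\frac{6q(q-1)}{(q-2)(2q-3)},\qquad r_5=\frac{2Q_2Q_3}{Q_5}=\frac{20q(q-1)}{(2q-3)(3q-4)} .$$
We have $r_4\ge r_5$ exactly when $q\le8$, and so $1/(1+\max\{r_4,r_5\})=p_q$. $\square$

## References

[1] H. D. Pfister, I. Sason and R. Urbanke, "Capacity-achieving ensembles for the binary erasure channel with bounded complexity," arXiv:cs/0409026, 2004.

[2] H. D. Pfister and I. Sason, "Capacity-achieving ensembles of accumulate-repeat-accumulate codes for the erasure channel with bounded complexity," arXiv:cs/0512006, 2005.

[3] C.-H. Hsu and A. Anastasopoulos, "Capacity-achieving codes with bounded graphical complexity on noisy channels," arXiv:cs/0509062, 2005.

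[4] T. Richardson and R. Urbanke, "The capacity of low-density parity-check codes under message-passing decoding," *IEEE Trans. Inform. Theory*, vol. 47, pp. 599–618, 2001.

[5] H. Jin, A. Khandekar and R. J. McEliece, "Irregular repeat-accumulate codes," *Proc. Second Int. Symp. on Turbo Codes and Related Topics*, Brest, 2000.

[6] W. Młotkowski and K. A. Penson, "Probability distributions with binomial moments," arXiv:1309.0595, 2013.

[7] J.-G. Liu and R. L. Pego, "On generating functions of Hausdorff moment sequences," arXiv:1401.8052, 2014.

[8] R. Gorenflo and F. Mainardi, "Fractional calculus: integral and differential equations of fractional order," in *Fractals and Fractional Calculus in Continuum Mechanics*, Springer, 1997.

[9] C. Berg, J. Mateu and E. Porcu, "The Dagum family of isotropic correlation functions," arXiv:0705.0456, 2007.
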